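\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\val}{val}
\def\immerses{\looparrowright}
\def\ncl#1{\langle\!\langle #1\rangle\!\rangle}
\def\ZZ{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The optimal order of uniform negative immersions\\ for one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Louder and Wilton proved that a one-relator complex with negative immersions has uniform negative immersions: for some $\epsilon>0$, the Euler characteristic of every immersed irreducible complex is at most $-\epsilon$ times its number of 2-cells. We prove that one can take $\epsilon=2/n^2$, where $n$ is the length of the relator, and that the order $n^{-2}$ is optimal in every primitivity rank. In particular, the stable primitivity rank has no gap above $1$. The lower bound comes from a one-parameter family of quotients of the relator, obtained by minimising a submodular function.
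\end{abstract}

\section{Introduction}

\begin{definition}[Uniform negative immersions]
A finite 2-complex $X$ has \emph{uniform negative immersions with constant} $\epsilon>0$ if
\[
\chi(Y)\leq-\epsilon\cdot\#\{\text{2-cells of }Y\}
\]
for every finite, irreducible 2-complex $Y$ that immerses into $X$.
\end{definition}

Irreducibility is recalled in Definition \ref{def: irreducible}. Throughout, $F$ is a free group with a fixed finite basis, $w\in F$ is a non-trivial cyclically reduced word of length $n$, and $X$ is the presentation complex of $G=F/\ncl{w}$. Puder's \emph{primitivity rank} $\pi(w)$ is the least rank of a subgroup of $F$ that contains $w$ as an imprimitive element \cite{Pud14}. Louder and Wilton showed that $X$ has negative immersions exactly when $\pi(w)>2$ \cite[Theorem 1.3]{LW22}. They went on to prove that $X$ then has uniform negative immersions, and deduced that $G$ is coherent \cite{LW24}.

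Jaikin-Zapirain and Linton have since proved that all one-relator groups are coherent \cite{JZL25}. The size of $\epsilon$, which governs how complicated the subgroups of $G$ can be, has remained unknown. In \cite{LW24} it arises as the optimum of a very large linear programme, and is shown only to be positive and computable. Our first theorem gives an explicit value. It applies to the \emph{essential} maps of \cite{LW24}, which may branch over the centre of the 2-cell. For such a map $f:Y\to X$, the number of 2-cells is replaced by the degree $\deg(f)$, and $\chi(Y)$ by the \emph{total curvature} $\tau(Y)=\deg(f)+\chi(Y^{(1)})$.

\begin{introthm}\label{thm: lower}
If $\pi(w)>2$ then $X$ has uniform negative immersions with constant $2/n^2$. More generally,
\[
\tau(Y)\leq-\frac{2}{n^2}\deg(f)
\]
for every essential map $f:Y\to X$ from a finite, irreducible 2-complex.
\end{introthm}

Write $\epsilon(w)$ for the infimum of $-\tau(Y)/\deg(f)$ over these maps, so that $1+\epsilon(w)$ is Wilton's \emph{stable primitivity rank} $s\pi(w)$ \cite[Definition 10.6]{Wil22}. Louder and Wilton conjectured that $\epsilon(w)=\pi(w)-2$ \cite[Conjecture 1.5]{LW24}; see also \cite[Conjecture 4.7]{PS23}. Ta Shma recently proved this for generic words, and disproved it in general with the example $(abab^{-1})^2cac^{-1}$ \cite{TS26}. One might still hope for a positive lower bound on $\epsilon(w)$ that depends only on $\pi(w)$. There is no such bound, and indeed the quadratic decay in Theorem \ref{thm: lower} does occur.

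\begin{introthm}\label{thm: upper}
Let $R\geq3$, and let $k,r$ be positive integers with $r$ odd and $k$ prime to $3$. The free group of rank $R$ contains a cyclically reduced word $w$ with
\[
\pi(w)=R\quad\text{and}\quad n=8k+3r+8R-6,
\]
whose presentation complex admits an immersion from a finite, irreducible 2-complex $Y$ with $kr+1$ two-cells and $\chi(Y)\geq 2-R$.
\end{introthm}

Taking $8k$ and $3r$ about equal, the two theorems determine the worst case up to a constant factor. For each fixed $R\geq 3$, as $n\to\infty$,
\[
\frac{2}{n^2}\ \leq\ \inf\{\epsilon(w) : |w|\leq n,\ \pi(w)=R\}\ \leq\ \frac{(96+o(1))(R-2)}{n^2}\,.
\]
In particular, words of any given primitivity rank $R\geq 3$ have stable primitivity ranks accumulating at $1$ from above. We have not determined the best constant.

Theorem \ref{thm: lower} makes two consequences of \cite{LW24} quantitative. The first is coherence, and the second is the strict inequality $\scl(w)>1/2$ for stable commutator length. As usual, $b_1$ is the first Betti number.

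\begin{introcor}\label{cor: applications}
Suppose that $\pi(w)>2$.
\begin{enumerate}[(i)]
\item Every non-trivial finitely generated subgroup $H$ of $G$ has a presentation with at most $n^2(b_1(H)-1)/2$ relators.
\item If $w\in[F,F]$ then $\scl(w)\geq \frac12+\frac1{n^2}$.
\end{enumerate}
\end{introcor}

The proof of Theorem \ref{thm: lower} rests on a structure theorem that holds for all torsion-free one-relator groups. Let $C$ be the cycle that spells $w$, and let $W$ be a labelled quotient graph of $C$. Sorting the 2-cells around each vertex and edge of $Y$ according to where they land in $W$ pulls $Y$ apart into a complex $Y_W$ over $W$. An edge of $Y_W$ is \emph{cut} if it comes from an edge of $Y$ that was divided. The precise definitions are in Section \ref{sec: prelim}.

\begin{introthm}\label{thm: structure}
Suppose that $w$ is not a proper power. Let $Y\to X$ be a branched immersion of a finite, non-empty complex in which every vertex lies on a 2-cell and every edge is crossed at least twice by the 2-cells. Let $\ell=\max\{0,-\tau(Y)\}$. Then $C$ has a quotient $W$ with $b_1(W)\leq2$ such that, for each edge $Z$ of $W$, the number of cut edges of $Y_W$ over $Z$ is at most
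\[
2\ell\,(\kappa(Z)-1),
\]
where $\kappa(Z)$ is the number of edges of $W$ with the same label as $Z$.
\end{introthm}

When $\tau(Y)\geq0$ nothing is cut, and one recovers the fact, from \cite{LW22}, that such a complex has a one-relator pushout of rank at most two. Theorem \ref{thm: structure} is a stable form of that fact, with an error linear in the curvature.

To find $W$ we make only those identifications in $C$ that $Y$ supports with strength greater than a threshold $\theta$. This gives quotients $W_\theta$ that interpolate between the pushout and $C$ itself, and the integral of $\chi(W_\theta)$ over $\theta$ is exactly $\chi(Y^{(1)})$. We stop as soon as the rank of $W_\theta$ is at most two. The integral formula, together with a stacking argument, shows that there are at least $2(\theta-\ell)$ cuts over each edge. The choice of $W_\theta$ ensures that there are at most $2\theta$ on average. These two bounds are so close that no edge can carry many cuts. Finally, if $\pi(w)>2$ then $w$ is primitive in $\pi_1(W)$, and Euclid's algorithm shows that an irreducible $Y$ has at most $n$ two-cells for each cut over two chosen edges of $W$.

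\begin{remark}
The optimisation that defines $W_\theta$ is classical. It is the Dilworth truncation \cite{Dil44}, and its dependence on $\theta$ is Narayanan's principal lattice of partitions \cite{Nar91}. Submodular functions on Stallings graphs were used by Shomroni and Ta Shma \cite{ST26} to prove gap theorems for other stable invariants. Lemma \ref{lem: free edges} is the counting argument of \cite{LW17}. The relators in Theorem \ref{thm: upper} are primitive elements of rank-two subgroups, as are Linton's primitive exceptional intersection words \cite{Lin22} and Ta Shma's example.
\end{remark}

Section \ref{sec: prelim} fixes terminology and proves the stacking estimate. Section \ref{sec: family} constructs the quotients $W_\theta$ and proves Theorem \ref{thm: structure}. Section \ref{sec: rank two} treats primitive relators in graphs of rank two and completes the proof of Theorem \ref{thm: lower}. The examples of Theorem \ref{thm: upper} are built in Section \ref{sec: examples}, and Corollary \ref{cor: applications} is deduced in Section \ref{sec: subgroups}.

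\section{Preliminaries}\label{sec: prelim}

\subsection{Complexes and maps}

We use the framework of \cite[\S2]{LW24}. Graphs are oriented, and morphisms of graphs preserve orientations. A \emph{cell} of a graph is a vertex or an edge. A finite \emph{complex} $Y=(\Gamma,S)$ consists of a finite graph $\Gamma$, a finite disjoint union of cycles $S$, and an immersion $S\immerses\Gamma$. The components of $S$ are the \emph{faces} of $Y$. Thus $X=(\Omega,C)$, where $\Omega$ is the rose on the basis of $F$ and $C$ is the cycle of length $n$ that spells $w$.

A morphism $f:Y\to X$ is a compatible pair of morphisms $\Gamma\to\Omega$ and $S\to C$. The second is a covering map, and $\deg(f)$ is its total degree. We set $\tau(Y)=\deg(f)+\chi(\Gamma)$.

\begin{definition}
The morphism $f$ is a \emph{branched immersion} if $\Gamma\to\Omega$ is an immersion and $S\to\Gamma\times_\Omega C$ is injective. It is an \emph{immersion} if, in addition, each face has degree one; then $\tau(Y)=\chi(Y)$. It is \emph{essential} if $\Gamma\to\Omega$ is $\pi_1$-injective on each component and, after $\Gamma$ has been folded to an immersion \cite{Sta83}, the result is a branched immersion with the same $S$.
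\end{definition}

\subsection{Irreducible complexes}

As in \cite{LW24}, the 1-skeleta in this subsection are core graphs. We take the group-theoretic criterion of \cite[Proposition 3.8]{LW24} as our definition.

\begin{definition}\label{def: irreducible}
Let $Y=(\Gamma,S)$ be connected, let $H=\pi_1(\Gamma)$, and let $w_1,w_2,\ldots$ represent the conjugacy classes of the faces. Then $Y$ is \emph{reducible} if one of the following holds:
\begin{enumerate}[(i)]
\item $H$ is trivial;
\item $H$ is infinite cyclic, and there is either no face or a single face that generates $H$;
\item $H$ splits as a non-trivial free product, with each $w_i$ conjugate into a factor.
\end{enumerate}
A non-empty finite complex is \emph{irreducible} if none of its components is reducible.
\end{definition}

Folding an essential map changes neither $\tau(Y)$, nor $\deg(f)$, nor irreducibility. It therefore suffices to prove Theorem \ref{thm: lower} for branched immersions.

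\begin{lemma}\label{lem: crossed once}
Let $Y=(\Gamma,S)$ be connected. Suppose that $\Gamma$ is homotopy equivalent to a cell complex $K$ with a 1-cell $e$ that lies on no 2-cell of $K$, and that the faces of $Y$ are represented by loops in $K$ that cross $e$ exactly once in total. Then $Y$ is reducible.
\end{lemma}
\begin{proof}
Say that $w_1$ crosses $e$. Then $e$ does not separate, so $H=A*\langle w_1\rangle$, where $A=\pi_1(K\smallsetminus e)$, and the other faces are conjugate into $A$. If $A\neq1$ then (iii) holds. If $A=1$ then there are no other faces, because immersed loops are homotopically non-trivial, and (ii) holds.
\end{proof}

Call a non-empty complex \emph{closed} if every vertex lies on a face and every edge is crossed at least twice by $S$. This is the hypothesis of Theorem \ref{thm: structure}. Irreducible complexes are closed: an isolated vertex gives (i), an edge of a core graph that is not crossed gives (ii) or (iii), and an edge that is crossed once is excluded by Lemma \ref{lem: crossed once}.

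\subsection{Quotients of the relator}

From here until the end of Section \ref{sec: rank two}, we assume that $w$ is not a proper power, and we fix a branched immersion $Y=(\Gamma,S)\to X$ of degree $d$ with $Y$ closed.

The cells of $C$ will be called \emph{positions}. For a cell $x$ of $\Omega$, let $P_x$ be the set of positions over $x$. For a cell $\gamma$ of $\Gamma$ over $x$, let $\sigma(\gamma)\subseteq P_x$ be the image in $C$ of the set of cells of $S$ that map to $\gamma$. Since $S$ embeds in $\Gamma\times_\Omega C$, every position belongs to $\sigma(\gamma)$ for exactly $d$ cells $\gamma$. Since $Y$ is closed, $\sigma(\gamma)$ is never empty, and $|\sigma(\gamma)|\geq2$ when $\gamma$ is an edge.

\begin{definition}
A \emph{quotient} of $C$ is a factorisation $C\to W\to\Omega$ in which $C\to W$ is surjective. We identify each cell of $W$ with the set of positions that map to it. Let $\Gamma_W$ be the image of $S$ in $\Gamma\times_\Omega W$, so the cells of $\Gamma_W$ are the pairs $(\gamma,Z)$ with $\sigma(\gamma)\cap Z\neq\emptyset$. Set
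\[
Y_W=(\Gamma_W,S),\qquad \tau(Y_W)=d+\chi(\Gamma_W).
\]
An edge $(\gamma,Z)$ of $\Gamma_W$ is \emph{cut} if $\sigma(\gamma)\not\subseteq Z$. The number of cut edges over an edge $Z$ of $W$ is denoted by $\cut(Z)$.
\end{definition}

The map $W\to\Omega$ need not be an immersion. However, $C\to W$ and $\Gamma_W\to W$ are immersions, and $S$ embeds in $\Gamma_W\times_WC$. The graph $W$ is connected and has no vertices of valence one, so $\chi(W)\leq0$. If $\chi(W)=0$ then $W$ is a cycle covered by $C$, and so $W=C$, because $w$ is not a proper power.

\subsection{Stackings}

Since $w$ is not a proper power, it has a \emph{stacking} \cite{LW17}. That is, the sets $P_x$ can be linearly ordered so that, for each edge $e$ of $\Omega$, the two maps that send an edge in $P_e$ to its initial vertex and to its terminal vertex both preserve the order.

\begin{lemma}\label{lem: free edges}
Let $W$ be a quotient of $C$, and let $Z$ be an edge of $W$ with $|Z|\geq2$. Then $\cut(Z)\geq2\tau(Y_W)$.
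\end{lemma}
\begin{proof}
For a position $s$, let $b(s)$ be the number of cells $(\gamma,Z')$ of $\Gamma_W$ for which $s$ is the least element of $\sigma(\gamma)\cap Z'$. Equivalently, $b(s)$ counts the lifts of $s$ to $S$ that are lowest in their cell of $\Gamma_W$. Suppose that $v$ is an endpoint of an edge $s$ of $C$. If a lift of $s$ is not lowest in its edge, then the adjacent lift of $v$ is not lowest in its vertex. Hence $b(v)\leq b(s)$.

List the cells of $C$ in cyclic order as $s_1,v_1,\ldots,s_n,v_n$, with the $s_i$ edges. Then $b(v_i)\leq\min\{b(s_i),b(s_{i+1})\}$, so
\[
-\chi(\Gamma_W)=\sum_i\big(b(s_i)-b(v_i)\big)\geq\sum_i\max\{0,\,b(s_i)-b(s_{i+1})\}\geq b(s)-b(s')
\]
for any two edges $s,s'$ of $C$. Take $s=\min Z$ and $s'=\max Z$. Then $b(s)=d$, while $b(s')$ is the number of edges $\gamma$ with $\sigma(\gamma)\cap Z=\{s'\}$. There are therefore at least $\tau(Y_W)$ such edges. Reversing the stacking gives at least $\tau(Y_W)$ further edges, with $\sigma(\gamma)\cap Z=\{s\}$. In all these cases $(\gamma,Z)$ is cut, because $|\sigma(\gamma)|\geq2$.
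\end{proof}

\section{A family of quotients}\label{sec: family}

\subsection{Strongly connected sets of positions}

For $Z\subseteq P_x$, put
\[
N(Z)=\#\{\gamma : \sigma(\gamma)\cap Z\neq\emptyset\}.
\]
This is the cardinality of a union of sets indexed by $Z$, so it is submodular:
\[
N(Z\cup Z')+N(Z\cap Z')\leq N(Z)+N(Z').
\]

\begin{definition}
Let $\theta\geq0$ be real. A non-empty set $Z\subseteq P_x$ is \emph{$\theta$-connected} if
\[
N(Z_1)+\cdots+N(Z_j)-N(Z)>\theta(j-1)
\]
whenever $Z$ is partitioned into $j\geq2$ non-empty sets $Z_1,\ldots,Z_j$. The \emph{$\theta$-value} of a partition $\Pi$ of $P_x$ is
\[
\val_\theta(\Pi)=\sum_{Z\in\Pi}\big(N(Z)-\theta\big).
\]
\end{definition}

The following lemma is standard in the theory of submodular functions \cite{Nar91}. We include the short proof.

\begin{lemma}\label{lem: partition}
The maximal $\theta$-connected subsets of $P_x$ form a partition $\Pi_\theta(x)$. This partition minimises $\val_\theta$, and has the largest number of parts among all minimisers.
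\end{lemma}
\begin{proof}
Let $\Pi$ be a minimiser with as many parts as possible. Its parts are $\theta$-connected, since otherwise one of them could be subdivided without increasing the value. It remains to show that every $\theta$-connected set $Z$ lies in a single part.

Suppose that the parts that meet $Z$ are $Z_1,\ldots,Z_j$, with $j\geq2$. The set $Z\cup Z_1\cup\cdots\cup Z_{i-1}$ meets $Z_i$ in $Z\cap Z_i$. Adding the $Z_i$ to $Z$ one at a time and using submodularity, we find that
\[
N(Z_1\cup\cdots\cup Z_j)\leq N(Z)+\sum_i\big(N(Z_i)-N(Z\cap Z_i)\big)<\sum_iN(Z_i)-\theta(j-1).
\]
So merging $Z_1,\ldots,Z_j$ decreases the value, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem: quotient}
The partitions $\Pi_\theta(x)$ define a quotient $W_\theta$ of $C$. If $\theta\geq d$ then $W_\theta=C$.
\end{lemma}
\begin{proof}
Let $e$ be an edge of $\Omega$, and let $\alpha$ denote either the initial-vertex map or the terminal-vertex map. Since $C$ and $\Gamma$ both immerse in $\Omega$, the map $\alpha$ is injective on $P_e$ and on the edges of $\Gamma$ over $e$. Moreover, $\alpha$ takes the lifts to $S$ of an edge $s$ of $C$ bijectively to the lifts of $\alpha(s)$. It follows that $N(\alpha(Z))=N(Z)$ for every $Z\subseteq P_e$. So $\alpha$ takes $\theta$-connected sets to $\theta$-connected sets, and hence takes each part of $\Pi_\theta(e)$ into a single class of vertices. This is what is needed to define $W_\theta$.

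If $Z$ is $\theta$-connected and $|Z|\geq2$, then the partition into singletons gives
\[
\theta(|Z|-1)<d|Z|-N(Z)\leq d(|Z|-1),
\]
so $\theta<d$.
\end{proof}

\subsection{Euler characteristics}

Write $\Gamma_\theta$ for $\Gamma_{W_\theta}$, and define
\begin{equation}\label{eq: Phi}
\Phi(\theta)=-\chi(\Gamma_\theta)+\theta\,\chi(W_\theta).
\end{equation}
Both terms may jump as $\theta$ varies, but their sum does not.

\begin{proposition}\label{prop: Phi}
The function $\Phi$ is continuous and piecewise linear, with right derivative $\chi(W_\theta)$. It satisfies $\Phi(0)=-\chi(\Gamma)$, and $\Phi(\theta)=0$ for $\theta\geq d$. In particular, $\Phi\geq0$.
\end{proposition}
\begin{proof}
Let $h_x(\theta)=\min_\Pi\val_\theta(\Pi)$, where $\Pi$ ranges over the partitions of $P_x$. There are $N(Z)$ cells of $\Gamma_\theta$ over each cell $Z$ of $W_\theta$. So, by Lemma \ref{lem: partition},
\[
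\Phi(\theta)=\sum_e h_e(\theta)-h_v(\theta),
\]
where $e$ ranges over the edges of $\Omega$ and $v$ is its vertex. Each $h_x$ is the minimum of finitely many affine functions. It is therefore continuous and piecewise linear, and its right derivative is the least slope of a minimiser, which is $-|\Pi_\theta(x)|$. Summing gives the right derivative of $\Phi$.

Since $N$ is subadditive, $h_x(0)=N(P_x)$, which is the number of cells of $\Gamma$ over $x$. Hence $\Phi(0)=-\chi(\Gamma)$. If $\theta\geq d$ then $W_\theta=C$ and $\Gamma_\theta=S$, so $\Phi(\theta)=0$. Finally, $\Phi$ is non-increasing because $\chi(W_\theta)\leq0$.
\end{proof}

\subsection{Counting cuts}

\begin{proof}[Proof of Theorem \ref{thm: structure}]
By Proposition \ref{prop: Phi}, $\chi(W_\theta)$ is a right-continuous step function of $\theta$ that is eventually zero. Fix the least $\theta\geq0$ with $\chi(W_\theta)\geq-1$, and let $W=W_\theta$. The slope of $\Phi$ is at most $-2$ on $[0,\theta)$, and $\Phi(0)=d-\tau(Y)\leq d+\ell$. Therefore
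\begin{equation}\label{eq: stopping}
0\leq\Phi(\theta)\leq d+\ell-2\theta.
\end{equation}

We claim that every edge $Z$ of $W$ satisfies
\begin{equation}\label{eq: lower cut}
\cut(Z)\geq2(\theta-\ell).
\end{equation}
If $|Z|=1$ then all $d$ edges over $Z$ are cut, and $d\geq2\theta-\ell$ by \eqref{eq: stopping}. If $|Z|\geq2$ then $W\neq C$, so $\chi(W)=-1$. In this case \eqref{eq: Phi} and \eqref{eq: stopping} give
\[
\tau(Y_W)=d-\Phi(\theta)-\theta\geq\theta-\ell,
\]
and the claim follows from Lemma \ref{lem: free edges}.

Now let $Z_1,\ldots,Z_\kappa$ be the edges of $W$ over an edge $e$ of $\Omega$. For an edge $\gamma$ of $\Gamma$ over $e$, let $j(\gamma)\geq1$ be the number of the $Z_i$ that meet $\sigma(\gamma)$. The value of $\Pi_\theta(e)$ is at most that of the partition with one part, so
\[
\sum_\gamma\big(j(\gamma)-1\big)=\sum_iN(Z_i)-N(P_e)\leq\theta(\kappa-1).
\]
The edge $\gamma$ gives rise to no cut edges if $j(\gamma)=1$, and otherwise to $j(\gamma)\leq2(j(\gamma)-1)$ of them. Hence
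\[
\sum_{i=1}^\kappa\cut(Z_i)\leq2\theta(\kappa-1).
\]
Applying \eqref{eq: lower cut} to all but one of the terms, we see that the remaining term is at most
\[
2\theta(\kappa-1)-2(\theta-\ell)(\kappa-1)=2\ell(\kappa-1),
\]
as required.
\end{proof}

\section{Relators in graphs of rank two}\label{sec: rank two}

We now show that, if $Y$ is irreducible and $w$ is primitive in a quotient of rank two, then many edges must be cut. We use the following description of primitive elements \cite{CMZ81}. If a cyclically reduced word in $\langle x,y\rangle$ is primitive then, after possibly inverting $x$ or $y$, it is a positive word, and at least one of $x^2$ and $y^2$ is not a cyclic subword of it.

\begin{lemma}\label{lem: Euclid}
Consider a cyclically reduced primitive word in the free group $\langle x,y\rangle$, with $p\geq1$ letters $x^{\pm1}$ and $q\geq1$ letters $y^{\pm1}$. There is a basis $\{u,z\}$, with $u$ conjugate to the given word, in which $x$ is spelled using at most $q$ letters $u^{\pm1}$, and $y$ is spelled using at most $p$ letters $u^{\pm1}$.
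\end{lemma}
\begin{proof}
We may assume that the word is positive, and we induct on $p+q$. If $p=q$ then both equal $1$, by abelianising, and we take $u=xy$ and $z=y$. Otherwise, by symmetry, suppose that $p>q$. Then $x^2$ is a cyclic subword, so $y^2$ is not, and every $y$ is preceded by an $x$. Up to conjugacy we therefore have a positive word in the basis $\{x,y'\}$, where $y'=xy$, with $p-q$ letters $x$ and $q$ letters $y'$. By induction, $x$ needs at most $q$ letters $u^{\pm1}$, and $y'$ needs at most $p-q$. So $y=x^{-1}y'$ needs at most $p$.
\end{proof}

\begin{proposition}\label{prop: windows}
Let $W$ be a quotient of $C$ with $\chi(W)=-1$, and suppose that $C$ represents a primitive element of $\pi_1(W)$. Let $x$ and $y$ be the two edges outside a maximal tree of $W$, and let $p=|x|$ and $q=|y|$ be the numbers of times that $C$ crosses them. If $Y$ is irreducible then
\[
d\leq q\cut(x)+p\cut(y).
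\]
\end{proposition}
\begin{proof}
The immersed cycle $C$ reads a cyclically reduced word in $x$ and $y$, so Lemma \ref{lem: Euclid} provides a basis $\{u,z\}$ of $\pi_1(W)$. Let $B$ be the rose with petals $u$ and $z$. Let $g:W\to B$ be the homotopy equivalence that collapses the maximal tree and sends $x$ and $y$ to the words given by the lemma.

Since $\Gamma_W\to W$ is an immersion, $\Gamma_W$ is a deformation retract of a covering space $\widehat W$ of $W$, possibly disconnected. Let $\widehat B$ be the corresponding covering space of $B$, and lift $g$ to a homotopy equivalence $\widehat g:\Gamma_W\to\widehat B$. The image of an edge over $x$ crosses at most $q$ edges labelled $u$. The image of an edge over $y$ crosses at most $p$, and all other edges are collapsed.

The loop $C\to W\to B$ is homotopic to the petal $u$. Lifting the homotopy identifies the 1-manifold $\widehat W\times_WC$ with the preimage of that petal in $\widehat B$. Now $S$ is a union of components of $\widehat W\times_WC$, of total degree $d$. So the faces of $Y_W$ are represented in $\widehat B$ by disjoint embedded cycles, which together consist of $d$ edges labelled $u$.

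Suppose that $d>q\cut(x)+p\cut(y)$. Then one of these $d$ edges, say $e$, is not crossed by the image of any cut edge. Let $\Delta\subseteq\Gamma_W$ be the subgraph consisting of all the vertices and all the cut edges, and let $\overline\Delta$ be its image in $\Gamma$. The uncut edges of $\Gamma_W$ map bijectively to the edges of $\Gamma$ outside $\overline\Delta$, so $\Gamma$ is the pushout of
\[
\Gamma_W\hookleftarrow\Delta\to\overline\Delta.
\]
As the left-hand map is the inclusion of a subcomplex, $\Gamma$ is homotopy equivalent to the double mapping cylinder of this diagram. It is therefore also homotopy equivalent to the double mapping cylinder $K$ of
\[
\widehat B\stackrel{\widehat g}{\longleftarrow}\Delta\longrightarrow\overline\Delta.
\]
Since $\widehat g(\Delta)$ avoids the interior of $e$, no 2-cell of $K$ runs over $e$. The faces of $Y$ are represented in $K$ by the cycles above, which cross $e$ exactly once in total. By Lemma \ref{lem: crossed once}, some component of $Y$ is reducible, a contradiction.
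\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: lower}]
Since $\pi(w)>2$, the word $w$ is not a proper power. We may assume that $f$ is a branched immersion, of degree $d\geq 1$. Since $Y$ is irreducible, it is closed. In particular $n\geq2$, and so $w$ involves at least two generators. Let $\ell$ and $W$ be as in Theorem \ref{thm: structure}. Let $E$ be the number of edges of $W$, and let $\kappa$ be the maximum of the numbers $\kappa(Z)$, so that $\kappa\leq E-1$. We shall show that
\begin{equation}\label{eq: goal}
d\leq\ell n^2/2.
\end{equation}
This forces $\ell>0$, so $\ell=-\tau(Y)$, and the theorem follows.

If $W=C$ then all $d$ edges over any edge of $W$ are cut. Hence $d\leq2\ell(\kappa-1)\leq2\ell(n-2)$, which implies \eqref{eq: goal}.

Otherwise $\chi(W)=-1$. Suppose that the image of $\pi_1(W)$ in $F$ is cyclic. Then it is generated by $w$, so $W\to\Omega$ lifts to the covering space of $\Omega$ with core $C$. The composition of $C\to W$ with this lift is the inclusion of the core, so $W=C$, which is a contradiction. The image therefore has rank two, and $\pi_1(W)\to F$ is injective because free groups of finite rank are Hopfian. Since $\pi(w)>2$, it follows that $w$ is primitive in $\pi_1(W)$.

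Proposition \ref{prop: windows} and Theorem \ref{thm: structure} now give
\[
d\leq2\ell\,(p+q)(\kappa-1).
\]
Every edge of $W$ is crossed by $C$, so
\[
n\geq p+q+(E-2)\geq(p+q)+(\kappa-1).
\]
Thus $(p+q)(\kappa-1)\leq n^2/4$, and \eqref{eq: goal} follows.
\end{proof}

\begin{remark}
If no generator occurs more than $\mu$ times in $w$, counting inverses, then $p,q,\kappa\leq\mu$. The same proof then gives $\epsilon(w)\geq1/(4\mu^2)$, however long $w$ is.
\end{remark}

\section{Examples}\label{sec: examples}

In this section we prove Theorem \ref{thm: upper}. Both factors of $n$ in the proof above can be realised at once. We arrange that some generator $y$ is conjugate in $G$ to a $3r$-th power, and that $y^k$ appears in a one-relator subgroup as a basis element. Adjoining a cube root of $y^k$ to this subgroup does not change the Euler characteristic, but it takes $kr$ faces.

\subsection{The relators}

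Fix $R$, $k$ and $r$ as in Theorem \ref{thm: upper}. Put $j=R-3$ and $q=3r=2m+1$. In the free group $F=\langle a,c,y,b_1,\ldots,b_j\rangle$, define
\[
b=b_1^2\cdots b_j^2,\qquad \nu=ay^ka^{-1},\qquad t=y\nu^2bc,\qquad x=tyt^{-1}
\]
and
\[
w=x\,c^m\,x\,c^{m+1}.
\]
The reduced form of $t$ is $yay^{2k}a^{-1}bc$, which has length $2k+2j+4$. There is no further cancellation in $w$, so $w$ is cyclically reduced, of length $8k+8j+18+q=8k+3r+8R-6$.

Let $\Gamma_1$ be the graph formed from a rose with petals $c,y,b_1,\ldots,b_j$ and a cycle reading $y^k$, by adding an edge labelled $a$ from the rose to the cycle. It immerses in $\Omega$, and its fundamental group $L$ has basis $\{c,y,\nu,b_1,\ldots,b_j\}$. Since $w\in L$, we can attach one face to obtain an immersed complex $Y_1$, with $\chi(Y_1)=2-R$.

\begin{lemma}\label{lem: Y1}
The complex $Y_1$ is irreducible.
\end{lemma}
\begin{proof}
Write $w$ in the basis of $L$. Its Whitehead graph has an edge from $g^{-1}$ to $h$ for each two-letter cyclic subword $gh$. The subwords of $t$, together with $y^{-1}c$, $cy$ and $yc^{-1}$, provide the Hamiltonian cycle
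\[
y^{-1},\ \nu,\ \nu^{-1},\ b_1,\ b_1^{-1},\ \ldots,\ b_j,\ b_j^{-1},\ c,\ y,\ c^{-1}.
\]
So the Whitehead graph is connected and has no cut vertex. By Whitehead's lemma \cite{Whi36} (see also \cite[\S3.1]{LW24}), $w$ is not conjugate into a proper free factor of $L$. Since $L$ has rank $R\geq 3$, the result follows.
\end{proof}

\begin{lemma}\label{lem: rank}
The primitivity rank of $w$ is $R$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem: Y1}, $w$ is imprimitive in $L$, so $\pi(w)\leq R$. For the reverse inequality we change the presentation. This is legitimate because the primitivity rank of the relator is the least rank of a non-free subgroup of $G$ \cite[Theorem 1.5 and Remark 1.7]{LW22}.

Introduce new generators $z=(xc^m)^{-1}$ and $u=t$. The relator $w$ becomes $z^{-2}c$, so $c=z^2$, $x=z^{-q}$ and $y=u^{-1}z^{-q}u$. Eliminate $c$ and $y$, and replace $a$ by $\alpha=au^{-1}$. The only remaining relation is $u=t$, and we obtain
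\[
G\cong\langle z,u,\alpha,b_1,\ldots,b_j\mid v\rangle,\qquad v=u^{-2}z^{-q}u\cdot\alpha z^{-2kq}\alpha^{-1}\cdot bz^2.
\]
Let $\Delta$ be the Stallings core graph of a subgroup of least rank in which $v$ is imprimitive. The loop $v$ crosses every edge of $\Delta$, by minimality, and does so at least twice, by imprimitivity. Hence $\Delta$ has exactly one edge labelled $\alpha$, and exactly one labelled $b_i$ for each $i$. The latter is a loop, because $v$ contains $b_i^2$. Deleting these $j+1$ edges leaves a graph $\Delta'$, which is the union of two immersed closed paths, reading $z^{-2kq}$ and $g=z^2u^{-2}z^{-q}u$.

We claim that $\chi(\Delta')\leq-1$. If not, then every component of $\Delta'$ is a cycle. The cycle that carries $g$ has an edge labelled $u$, so it does not carry $z^{-2kq}$. Also $g$ is not a proper power, since its exponent sum in $u$ is $-1$. So $v$ crosses the edges of this cycle only once, which is a contradiction. Therefore
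\[
\pi(v)=1-\chi(\Delta)=j+2-\chi(\Delta')\geq j+3=R.\qedhere
\]
\end{proof}

\subsection{The immersed complexes}

Let $D$ be the graph formed from a loop labelled $c$ and a loop labelled $y$ by joining the first to the second with a path reading $t$. Since $t$ begins with $y$ and ends with $c$, the graph $D$ immerses in $\Omega$. Its fundamental group has basis $\{c,x\}$.

Let $\widehat D$ be the covering space of $D$ with fibre $\ZZ/kr$ on which $c$ acts by adding $2$ and $x$ acts by subtracting $q$. It is connected, because $q$ is odd. For each $i\in\ZZ/kr$, it has an edge $c_i$ from the $i$-th lift of the base point to the $(i+2)$-th, a path $t_i$ leaving the $i$-th lift, and an edge $y_i$ from the end of $t_i$ to the end of $t_{i-q}$. The word $w$ acts by adding $2(2m+1)-2q=0$. We can therefore attach a face $f_i$ along the lift of $w$ at each $i$. This gives an immersed complex $Y_2$ with $kr$ faces, and $\chi(Y_2)=0$ because $\chi(D)=-1$. Following $w$ from $i$, we find the cellular boundary
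\begin{equation}\label{eq: boundary}
\partial f_i=\sum_{h\in\{i,\,i-1\}}(t_h+y_h-t_{h-q})+\sum_{h=2}^{q+1}c_{i-h}.
\end{equation}

The $k$ edges $y_h$ with $h\equiv-1\pmod r$ form a single cycle $O$, because $q=3r$ and $k$ is prime to $3$.

\begin{lemma}\label{lem: chain}
There is a 2-chain $\xi$ in $Y_2$, with coefficients in $\ZZ/3$, in which every face has non-zero coefficient and for which $\partial\xi=2O$.
\end{lemma}
\begin{proof}
Let $\xi=\sum_i\xi_if_i$, where $\xi_i=(-1)^{\bar\imath}$ and $\bar\imath\in\{0,\ldots,r-1\}$ is the residue of $i$ modulo $r$. By \eqref{eq: boundary}, the coefficient of $y_h$ in $\partial\xi$ is $\eta_h=\xi_h+\xi_{h+1}$. As $r$ is odd, this is $2$ if $h\equiv-1\pmod r$, and $0$ otherwise. The coefficient of $t_h$ is $\eta_h-\eta_{h+q}=0$. The coefficient of $c_h$ is a sum of $3r$ consecutive values of $\xi_i$. Any $r$ consecutive values sum to $1$, so this coefficient vanishes modulo $3$.
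\end{proof}

Let $Y_0=(\Gamma_0,S_0)$ be obtained by gluing $Y_2$ to $Y_1$, identifying $O$ with the cycle reading $y^k$ in $\Gamma_1$. The edges of $\widehat D$ that meet $O$ without lying in it are labelled $c$, and the only such edge of $\Gamma_1$ is labelled $a$. So $\Gamma_0$ immerses in $\Omega$. The faces are lifts of $w$ at distinct vertices, so $Y_0\to X$ is an immersion. It has $kr+1$ faces, and $\chi(Y_0)=2-R$. It remains to pass to an irreducible complex without losing any faces.

\begin{proof}[Proof of Theorem \ref{thm: upper}]
Choose a decomposition
\[
\pi_1(\Gamma_0)=H_1*\cdots*H_l
\]
into as many non-trivial factors as possible, subject to every face being conjugate into a factor. Let $Y^i$ be the complex whose 1-skeleton is the core graph of $H_i$, and whose faces are those that are conjugate into $H_i$. Each $Y^i$ immerses into $Y_0$. By maximality, $Y^i$ does not satisfy Definition \ref{def: irreducible}(iii). So it is either irreducible, or a circle, or a disc with one face.

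Since $Y_1$ is irreducible, the Kurosh subgroup theorem shows that $L$ is conjugate into a single factor, say $H_1$. This factor is not cyclic, so $Y^1$ is irreducible, and it contains the face of $Y_1$.

Suppose that some $Y^i$ is a disc. Its face is then $f_h$ for some $h$. Let $\phi:\pi_1(\Gamma_0)\to\ZZ/3$ send the boundary of $f_h$, which generates $H_i$, to $1$, and kill the other factors. Then $\phi$ vanishes on the boundaries of all the other faces. It also vanishes on $O$, which represents the conjugacy class of $\nu\in L$. Lemma \ref{lem: chain} now gives
\[
\xi_h=\phi(\partial\xi)=2\phi(O)=0,
\]
a contradiction. So there are no discs.

Let $Y$ be the disjoint union of the irreducible $Y^i$. It immerses into $X$, it has all $kr+1$ faces, and
\[
\chi(Y)=\sum_{i=1}^l\chi(Y^i)=\chi(Y_0)+l-1\geq2-R.
\]
Together with Lemma \ref{lem: rank}, this proves the theorem.
\end{proof}

\section{Subgroups and stable commutator length}\label{sec: subgroups}

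\begin{proof}[Proof of Corollary \ref{cor: applications}]
For (i), use Grushko's theorem to write $H=F_0*H_1*\cdots*H_l$, where $F_0$ is free and each $H_i$ is freely indecomposable. Since $G$ is torsion-free, we may take the $H_i$ to be non-cyclic. By \cite[Theorem 6.3]{LW24}, each $H_i$ is the fundamental group of a finite, connected, irreducible complex $Y_i$ that immerses into $X$. By Theorem \ref{thm: lower}, the number of faces of $Y_i$ is at most
\[
-\frac{n^2}{2}\chi(Y_i)\leq\frac{n^2}{2}\big(b_1(H_i)-1\big).
\]
Since $H$ is non-trivial, $\sum_i(b_1(H_i)-1)\leq b_1(H)-1$, and (i) follows.

For (ii), the work of Calegari \cite{Cal09}, in the form given in \cite[Proposition 3.28]{LW24}, provides an essential map $f:\Sigma\to X$ from a closed orientable surface with $\tau(\Sigma)/\deg(f)=1-2\scl(w)$. Closed surfaces are irreducible, so Theorem \ref{thm: lower} gives $1-2\scl(w)\leq-2/n^2$.
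\end{proof}

The relators of Section \ref{sec: examples} do not lie in $[F,F]$. They therefore say nothing about Heuer's conjecture that $2\scl(w)\geq\pi(w)-1$ \cite[Conjecture 6.3.2]{Heu19}, which we leave open. Theorem \ref{thm: upper} does show that even the following weak form of that conjecture cannot be deduced from a lower bound on stable primitivity rank in terms of $\pi(w)$.

\begin{question}
Is there a constant $\delta>0$ such that $\scl(w)\geq\frac12+\delta$ for every $w\in[F,F]$ with $\pi(w)>2$?
\end{question}

\begin{thebibliography}{CMZ81}

\bibitem[Cal09]{Cal09}
D.~Calegari, \emph{Stable commutator length is rational in free groups}, J. Amer. Math. Soc. \textbf{22} (2009), 941--961.

\bibitem[CMZ81]{CMZ81}
M.~Cohen, W.~Metzler and A.~Zimmermann, \emph{What does a basis of $F(a,b)$ look like?}, Math. Ann. \textbf{257} (1981), 435--445.

\bibitem[Dil44]{Dil44}
R.~P. Dilworth, \emph{Dependence relations in a semi-modular lattice}, Duke Math. J. \textbf{11} (1944), 575--587.

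\bibitem[Heu19]{Heu19}
N.~Heuer, \emph{Constructions in stable commutator length and bounded cohomology}, D.Phil. thesis, University of Oxford, 2019.

\bibitem[JZL25]{JZL25}
A.~Jaikin-Zapirain and M.~Linton, \emph{On the coherence of one-relator groups and their group algebras}, Ann. of Math. (2) \textbf{201} (2025), 909--959.

\bibitem[Lin22]{Lin22}
M.~Linton, \emph{Hyperbolic one-relator groups}, arXiv:2211.04371.

\bibitem[LW17]{LW17}
L.~Louder and H.~Wilton, \emph{Stackings and the $W$-cycles conjecture}, Canad. Math. Bull. \textbf{60} (2017), 604--612.

\bibitem[LW22]{LW22}
L.~Louder and H.~Wilton, \emph{Negative immersions for one-relator groups}, Duke Math. J. \textbf{171} (2022), 547--594.

\bibitem[LW24]{LW24}
L.~Louder and H.~Wilton, \emph{Uniform negative immersions and the coherence of one-relator groups}, Invent. Math. \textbf{236} (2024), 673--712.

\bibitem[Nar91]{Nar91}
H.~Narayanan, \emph{The principal lattice of partitions of a submodular function}, Linear Algebra Appl. \textbf{144} (1991), 179--216.

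\bibitem[Pud14]{Pud14}
D.~Puder, \emph{Primitive words, free factors and measure preservation}, Israel J. Math. \textbf{201} (2014), 25--73.

\bibitem[PS23]{PS23}
D.~Puder and Y.~Shomroni, \emph{Stable invariants of words from random matrices}, with an appendix with D.~Ernst-West and M.~Seidel, arXiv:2311.17733.

\bibitem[ST26]{ST26}
Y.~Shomroni and N.~Ta Shma, \emph{Probabilistic Hanna Neumann conjectures}, arXiv:2601.00053.

\bibitem[Sta83]{Sta83}
J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\bibitem[TS26]{TS26}
N.~Ta Shma, \emph{Cycle counting and character expectations using alternating structures}, arXiv:2608.27593.

\bibitem[Whi36]{Whi36}
J.~H.~C. Whitehead, \emph{On certain sets of elements in a free group}, Proc. London Math. Soc. (2) \textbf{41} (1936), 48--56.

\bibitem[Wil22]{Wil22}
H.~Wilton, \emph{Rational curvature invariants for 2-complexes}, arXiv:2210.09853.

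\end{thebibliography}

\end{document}
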